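\documentclass[10pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On zero-free sectors and factorization of spanning tree degree enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for any positive edge weights, the spanning tree degree enumerator of a connected graph $G$ is zero-free in some sector wider than a right angle if and only if $G$ is distance-hereditary. For an unweighted graph the widest zero-free sector is therefore either a half-plane or a quadrant. We also find the factorization of the enumerator into irreducibles. Finally, we prove that a relative perturbation of size $\eta$ of stable weights narrows the sector by $O(\eta^{1/3})$, uniformly in the graph, and that the exponent $1/3$ is optimal.
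\end{abstract}

\section{Introduction}

For $0<\theta\leq\pi$ consider the open sector
\[
\Gamma_\theta:=\{z\in\mathbb{C}\setminus\{0\}\colon |\arg z|<\theta/2\}.
\]
Let $f(x_1,\dots,x_n)$ be a non-zero homogeneous polynomial with non-negative coefficients. Its \textit{aperture} $\theta(f)$ is the largest $\theta\in(0,\pi]$ for which $f$ has no zeros in $\Gamma_\theta^n$. By homogeneity, $\theta(f)=\pi$ means that $f$ is \textit{real stable}, that is, does not vanish when all variables lie in the upper half-plane. Polynomials with a smaller aperture are studied in~\cite{AASV} under the name of sector-stable polynomials.

Throughout, $G=(V,E)$ is a finite simple connected graph on $n\geq2$ vertices. Its edges carry non-zero weights $w_{ij}=w_{ji}$, and $w_{ij}=0$ for all other pairs. The \textit{degree enumerator} is the homogeneous polynomial of degree $n-2$
\[
P_{G,w}(x)=\sum_{T}\prod_{ij\in T}w_{ij}\prod_{v\in V}x_v^{\deg_T(v)-1},
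\]
where $T$ runs over the spanning trees of $G$. We write $P_G$ when $w\equiv1$.

For a connected multigraph $M$ with \textit{conductances} $c_e$, put $\tau(M,c)=\sum_T\prod_{e\in T}c_e$. Then
\[
\tau(G,c)=P_{G,w}(x)\prod_v x_v\qquad\text{for}\quad c_{ij}=w_{ij}x_ix_j.
\]
The Laplacian of $(M,c)$ is the matrix of the bilinear form $\mathcal{E}(\varphi,\psi)=\sum_{e=ij}c_e(\varphi_i-\varphi_j)(\psi_i-\psi_j)$ on functions of the vertices. The functions in its kernel are called \textit{harmonic}. We use the following standard facts, cf.~\cite{COSW}. The first is the matrix-tree theorem, and the second follows from $\mathcal{E}(\varphi,\bar\varphi)=0$.

\begin{proposition}\label{pr:basic}
Let the conductances be complex numbers.
\begin{itemize}
\item[(i)] $\tau(M,c)=0$ if and only if there is a non-constant harmonic function.
\item[(ii)] If $\Re c_e\geq0$ for all $e$, then a harmonic function takes equal values at the ends of every edge with $\Re c_e>0$.
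\end{itemize}
In particular, $\theta(P_{G,w})\geq\pi/2$ for all positive weights.
\end{proposition}

A graph is \textit{distance-hereditary} if its connected induced subgraphs are isometric. Bandelt and Mulder~\cite{BM} gave two other descriptions of this class. These are the graphs built from an edge by adding pendant vertices and twins (adjacent or not). They are also the graphs with no induced house, gem, domino or cycle of length at least 5.

Cherkashin, Petrov and Prozorov~\cite{CPP} proved that $P_G$ is real stable exactly when $G$ is distance-hereditary. Prozorov and Cherkashin~\cite{PC} classified the stable weighted graphs. Their classification shows that, for positive $w$, the polynomial $P_{G,w}$ is real stable if and only if it is a product of linear forms, and that $G$ is then distance-hereditary. Later Cherkashin and Prozorov~\cite{CP} found a product formula for $P_G$ and asked what can be said about graphs whose enumerator factors. This leaves open what happens beyond the stable case.

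\begin{problem}
How wide is the zero-free sector of an unstable enumerator, and what are its irreducible factors?
\end{problem}

Our main result shows that outside the distance-hereditary class the bound of Proposition~\ref{pr:basic} is always exact.

\begin{theorem}\label{th:sector}
Let $w$ be any positive weights on $G$. Then $\theta(P_{G,w})>\pi/2$ if and only if $G$ is distance-hereditary. In particular,
\[
\theta(P_G)=\begin{cases}\pi,&\text{if $G$ is distance-hereditary,}\\ \pi/2,&\text{otherwise.}\end{cases}
\]
\end{theorem}

Following Cunningham~\cite{Cun}, we call a partition $V=A\sqcup B$ a \textit{split} if $|A|,|B|\geq2$ and the matrix $(w_{ij})_{i\in A,j\in B}$ has rank one, say $w_{ij}=a_ib_j$. A weighted graph without splits is \textit{prime}. The \textit{piece} $G_A$ is the weighted graph $G[A]$ with an additional \textit{marker} vertex, joined to each $i\in A$ with weight $a_i$. The piece $G_B$ is defined symmetrically, and both are connected. One has
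\begin{equation}\label{eq:split}
P_{G,w}(x)=P_{G_A}\Big(x_A,\sum_{j\in B}b_jx_j\Big)\cdot P_{G_B}\Big(x_B,\sum_{i\in A}a_ix_i\Big),
\end{equation}
where the sums are substituted for the marker variables. For $w\equiv1$ this is the formula of~\cite{CP}. We answer the question of~\cite{CP} by showing that there are no other factorizations.

\begin{theorem}\label{th:factor}
Let $n\geq3$ and let the weights lie in an arbitrary field. Then $P_{G,w}$ is irreducible if and only if $(G,w)$ is prime. Consequently, applying~\eqref{eq:split} until all pieces are prime gives the factorization of $P_{G,w}$ into irreducibles.
\end{theorem}

Stability is destroyed by arbitrarily small changes of the weights. The next theorem gives the exact order of the loss. The bound does not depend on the graph.

\begin{theorem}\label{th:robust}
\begin{itemize}
\item[(a)] Let $w$ be positive and $P_{G,w}$ real stable (for instance, $G$ is distance-hereditary and $w\equiv1$). Let $0<\gamma<\pi/2$, and let complex weights $w'$ satisfy
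\[
|w'_e-w_e|\leq\frac{\sin^3\gamma}{55}\,w_e\qquad\text{for all }e\in E.
\]
Then $P_{G,w'}$ has no zeros in $\Gamma_{\pi-2\gamma}^n$.
\item[(b)] The exponent $3$ cannot be lowered. For every large $m$ there is a distance-hereditary graph $G$ with real weights $w'$, equal to $1+O(m^{-3})$ on one edge and to $1$ on the others, such that $\theta(P_{G,w'})<\pi-\frac{2}{3m}$.
\end{itemize}
\end{theorem}

The proofs are organized as follows.

\paragraph{Zero-free sectors.} If $G$ is not distance-hereditary, Lemma~\ref{lm:two} degenerates $P_{G,w}$ to a binomial with a zero on the boundary of the quadrant. If $G$ is distance-hereditary, Lemma~\ref{lm:gap} shows that zeros cannot approach the quadrant. Together with Proposition~\ref{pr:basic} this proves Theorem~\ref{th:sector}; the value $\pi$ for $w\equiv 1$ is the result of~\cite{CPP}.

\paragraph{Factorization.} Lemma~\ref{lm:split} proves~\eqref{eq:split}, in which both factors have positive degree. Lemma~\ref{lm:irred} shows that prime graphs have irreducible enumerators. After repeated splitting, the variables of each piece are replaced by non-zero linear forms in disjoint sets of variables. Such a substitution preserves irreducibility, and Theorem~\ref{th:factor} follows.

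\paragraph{Perturbations.} For stable weights we diagonalize $\mathcal{E}$ in a basis of Haar type and estimate this basis uniformly in $n$. The two parts of Theorem~\ref{th:robust} are then Lemmas~\ref{lm:perturb} and~\ref{lm:example}.

\section{Lemmas for the proof of Theorem~\ref{th:sector}}

\begin{lemma}[Two heaviest trees]\label{lm:two}
Let $G$ be not distance-hereditary and let $w$ be positive. Then $\theta(P_{G,w})\leq\pi/2$. Moreover, for a suitable numbering of the vertices, the Newton polytope of $P_{G,w}$ has an edge parallel to $e_1+e_2-e_3-e_4$.
\end{lemma}

\begin{proof}
By~\cite{BM}, $G$ has an induced subgraph consisting of a cycle $1,2,\dots,m$, $m\geq5$, and some of the two chords $13$, $14$. (The house and the domino have the chord $14$, and the gem has both.) Number the other vertices so that each has a neighbor with a smaller number. Take a large $N$ and put
\[
(h_1,h_2,h_3,h_4)=(0,3,2,1),\qquad h_j=j-1\quad(5\leq j\leq m),\qquad h_j=-N^j\quad(j>m).
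\]
Give the edge $ij$ the height $h_i+h_j$, and find the spanning trees of maximal total height by the greedy algorithm.

The edges higher than $3$ form the two paths $2,3$ and $4,5,\dots,m,1$. The edges $12$ and $34$ have height $3$, and either of them joins these paths. The chords are lower and are rejected. After that the vertices $j=m+1,\dots,n$ are attached one by one, each to its earlier neighbor with the largest $h$. This neighbor is unique, as all $h_i$ are distinct. So there are exactly two optimal trees, $T_0+12$ and $T_0+34$. The height of a tree $T$ is $\sum_v h_v\deg_T(v)$, so their exponent vectors span an edge of the Newton polytope.

Substitute $x_v=t^{h_v}y_v$, divide by the top power of $t$ and let $t\to+\infty$. Then $P_{G,w}$ converges locally uniformly to a non-zero monomial times $w_{12}y_1y_2+w_{34}y_3y_4$. The limit vanishes at
\[
y_1=y_2=e^{i\pi/4}/\sqrt{w_{12}},\qquad y_3=y_4=e^{-i\pi/4}/\sqrt{w_{34}}.
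\]
By Hurwitz's theorem, $P_{G,w}$ has a zero in $\Gamma_\theta^n$ for every $\theta>\pi/2$.
\end{proof}

\begin{lemma}[Four vertices]\label{lm:four}
For any four distinct vertices of a distance-hereditary graph there is a partition of $V$ into two parts, each containing two of them, such that the edges between the parts form a complete bipartite graph.
\end{lemma}

\begin{proof}
We use induction. Let $v$ be the last added vertex, a twin or a pendant neighbor of $u$. If both $u$ and $v$ are among the four vertices, take $\{u,v\}$ as one part. Otherwise replace $v$ by $u$ if $v$ is among the four, find a partition of $G-v$, and add $v$ to the part containing $u$.
\end{proof}

\begin{lemma}\label{lm:gap}
If $G$ is distance-hereditary and $w$ is positive, then $\theta(P_{G,w})>\pi/2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of zeros $x\in\Gamma_\theta^n$ with $\theta\to\pi/2$. Pass to a subsequence along which each $\arg x_v$ tends to some $\alpha_v\in[-\pi/4,\pi/4]$, and each ratio $|c_e/c_f|$ has a limit in $[0,\infty]$. Two edges are on the same \textit{level} if this limit is finite and positive, and $e$ is \textit{higher} than $f$ if it is infinite.

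For a level $\lambda$ define a multigraph $M_\lambda$. Its vertices are the components of the spanning subgraph of $G$ formed by the edges higher than $\lambda$. Its edges are the edges of level $\lambda$ joining different components. Fix an edge $e_\lambda$ of level $\lambda$, and for $e$ on this level put $\hat c_e=\lim c_e/|c_{e_\lambda}|\neq0$. Then $\arg\hat c_{ij}=\alpha_i+\alpha_j$, so $\Re\hat c_e\geq0$.

The number of edges of level at least $\lambda$ in a spanning tree does not exceed the rank of the subgraph formed by these levels. Equality holds for all $\lambda$ exactly when the tree is a union of maximal forests of the multigraphs $M_\lambda$. All other trees contribute terms of smaller order to $\tau(G,c)$. Dividing $\tau(G,c)=0$ by $\prod_\lambda|c_{e_\lambda}|^{\operatorname{rank}M_\lambda}$ and passing to the limit, we get $\prod_M\tau(M,\hat c)=0$, where $M$ runs over the blocks of all $M_\lambda$. So some block $M$ of some $M_\lambda$ has a non-constant harmonic function $\varphi$. We may assume that $\Re\varphi$ is non-constant.

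Put $A=\{v\colon\alpha_v=\pi/4\}$ and $B=\{v\colon\alpha_v=-\pi/4\}$. By Proposition~\ref{pr:basic}(ii), $\varphi$ can change only along edges with both ends in $A$, where $\hat c_e=i|\hat c_e|$, or with both ends in $B$, where $\hat c_e=-i|\hat c_e|$. Call an edge of $M$ \textit{active} if $\Re\varphi$ changes along it. Choose a vertex $K$ of $M$ at which $\Re\varphi$ is maximal and which is incident to an active edge. The imaginary part of the harmonicity equation at $K$ reads
\[
\sum_{e=KK'}\pm|\hat c_e|\,\Re(\varphi_K-\varphi_{K'})=0,
\]
where the differences are non-negative and not all zero. Thus both signs occur: there are active edges $aa'$ and $bb'$ with $a,b\in K$, $a,a'\in A$ and $b,b'\in B$. These four vertices are distinct.

Let $R\subset V$ be the union of the vertices of $M$ other than $K$. The vertices $a,b$ are joined in $K$ by a path of edges higher than $\lambda$. Since $M$ is a block, $a',b'$ are joined in $R$ by a path of edges of level at least $\lambda$. Every edge of $G$ between $K$ and $R$ has level at most $\lambda$. Now apply Lemma~\ref{lm:four} to $a,b,a',b'$.

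Suppose that the partition separates $a$ from $b$, and hence $a'$ from $b'$. Then it cuts an edge $pq$ of the first path and an edge $p'q'$ of the second, with $p,p'$ in the same part. So $pq'$ and $p'q$ are edges between $K$ and $R$. But $c_{pq'}c_{p'q}$ is a constant multiple of $c_{pq}c_{p'q'}$, so one of these edges is higher than $\lambda$, a contradiction.

Hence the partition separates $\{a,b\}$ from $\{a',b'\}$, and $ab'$, $a'b$ are edges between $K$ and $R$. Since $c_{ab'}c_{a'b}$ is a constant multiple of $c_{aa'}c_{bb'}$, both have level exactly $\lambda$. Then $ab'$ is an edge of $M$ parallel to $bb'$, so it is active. This is impossible, because $a\in A$ and $b'\in B$.
\end{proof}

\section{Lemmas for the proof of Theorem~\ref{th:factor}}

In this section $n\geq3$ and the weights lie in a field $\mathbb{K}$. Put $L_v=\sum_j w_{vj}x_j$; this form is non-zero. For a vertex $v$ and an indeterminate $t$, let $G*v$ be the graph on $V\setminus\{v\}$ with the weights
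\[
w_{ij}+t\,w_{iv}w_{jv}\in\mathbb{K}(t)\qquad(i\neq j).
\]
It is connected, since it contains $G-v$ and a clique on the neighbors of $v$. This operation is a weighted analog of local complementation followed by deletion, which Bouchet~\cite{Bou} used to reduce prime graphs.

By the matrix-tree theorem, if a proper principal block of the Laplacian is invertible, then $\tau$ equals the determinant of this block times the value of $\tau$ for the Schur complement, which is again a Laplacian.

\begin{lemma}[Star--mesh transformation]\label{lm:mesh}
We have $P_{G,w}\big|_{x_v=tL_v}=L_v\cdot P_{G*v}$. Also, $P_{G,w}$ is a non-zero polynomial.
\end{lemma}

\begin{proof}
The diagonal entry of the Laplacian at $v$ is $x_vL_v$. Its Schur complement has the conductances
\[
c_{ij}+\frac{c_{iv}c_{jv}}{x_vL_v}=x_ix_j\Big(w_{ij}+\frac{x_v}{L_v}w_{iv}w_{jv}\Big),
\]
which gives the identity. For $t=0$ it becomes the identity $P_{G,w}|_{x_v=0}=L_vP_{G-v,w}$ from~\cite{CPP}. Choosing $v$ with $G-v$ connected, we get $P_{G,w}\neq0$ by induction, starting from a single edge.
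\end{proof}

\begin{lemma}[Splitting]\label{lm:split}
Formula~\eqref{eq:split} holds for every split.
\end{lemma}

\begin{proof}
Consider the vectors $\alpha=(a_ix_i)_{i\in A}$, $\beta=(b_jx_j)_{j\in B}$, and let $s_A$, $s_B$ be the sums of their entries. The Laplacian of $G$ has diagonal blocks $\Lambda_A$, $\Lambda_B$ and off-diagonal block $-\alpha\beta^{\top}$. The matrix $\Lambda_A$ is the reduced Laplacian of $G_A$ with the marker variable $s_B$, so
\[
\det\Lambda_A=P_{G_A}(x_A,s_B)\,s_B\prod_{i\in A}x_i\neq0.
\]
Since $\Lambda_A\mathbf{1}=s_B\alpha$, we have $\alpha^{\top}\Lambda_A^{-1}\alpha=s_A/s_B$, and the Schur complement of $\Lambda_A$ is $\Lambda_B-(s_A/s_B)\beta\beta^{\top}$. In the Laplacian of $G_B$ with the marker variable $s_A$, the diagonal entry $s_As_B$ of the marker has the same Schur complement. Therefore
\[
\frac{\tau(G,c)}{\det\Lambda_A}=\frac{P_{G_B}(x_B,s_A)\,s_A\prod_{j\in B}x_j}{s_As_B},
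\]
which is~\eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lm:prime}
If $(G,w)$ is prime over $\mathbb{K}$, then $G*v$ is prime over $\mathbb{K}(t)$ for every $v$.
\end{lemma}

\begin{proof}
Let $X\sqcup Y$ be a split of $G*v$. Put $W=(w_{ij})_{i\in X,j\in Y}$, $a=(w_{iv})_{i\in X}$ and $b=(w_{jv})_{j\in Y}$. All $2\times2$ minors of $W+tab^{\top}$ vanish identically in $t$. Hence $W=pq^{\top}$ for some vectors $p,q$ over $\mathbb{K}$. If both pairs $p,a$ and $q,b$ were linearly independent, then $pq^{\top}+tab^{\top}$ would have rank two. So, by symmetry, we may assume that $p$ and $a$ are dependent. Then the matrix $(W\mid a)$ has rank at most one, and $X\sqcup(Y\cup\{v\})$ is a split of $G$.
\end{proof}

\begin{lemma}\label{lm:irred}
If $(G,w)$ is prime, then $P_{G,w}$ is irreducible.
\end{lemma}

\begin{proof}
We use induction on $n$, for all fields at once. For $n=3$ the polynomial is linear. Let $n\geq4$, and suppose that $P_{G,w}=fg$ with $f,g$ homogeneous of positive degree.

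Fix a vertex $v$. The substitution $x_v=tL_v$ preserves the degrees of $f$ and $g$ in the variables $x$, and turns their product into $L_vP_{G*v}$. By Lemma~\ref{lm:prime} and the induction hypothesis, $P_{G*v}$ is irreducible over $\mathbb{K}(t)$. So one of $f,g$ turns into a $\mathbb{K}(t)$-multiple of $L_v$. This factor is linear, and it belongs to the span of $x_v$ and $L_v$.

There are more than two vertices, so the same factor, say $f$, serves two distinct vertices $u$ and $v$:
\[
f=\alpha x_u+\beta L_u=\alpha'x_v+\beta'L_v.
\]
Here $(\beta,\beta')\neq(0,0)$, as $f\neq0$. Comparing coefficients, we get $\beta w_{uk}=\beta'w_{vk}$ for all $k\neq u,v$. Thus $\{u,v\}$ is one side of a split, a contradiction.
\end{proof}

\section{Lemmas for the proof of Theorem~\ref{th:robust}}

Replacing $w_{ij}$ by $t_it_jw_{ij}$ with positive $t_i$ is called a \textit{rescaling}. Up to a constant factor it amounts to replacing $x_i$ by $t_ix_i$, so it does not affect Theorem~\ref{th:robust}(a). We identify a node of a rooted binary tree with the set of leaves below it. The children of an inner node $Z$ are always denoted by $X$ and $Y$.

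\begin{lemma}[Decomposition tree]\label{lm:tree}
Let $w$ be positive and $P_{G,w}$ real stable. After a rescaling, there are a rooted binary tree with leaf set $V$, non-empty sets $F_U\subset U$ for all nodes $U$, and numbers $\omega_Z\geq0$ for the inner nodes, such that for every inner node $Z$:
\begin{itemize}
\item[(i)] $F_Z$ is one of the sets $F_X$, $F_Y$, $F_X\cup F_Y$;
\item[(ii)] for $i\in X$ and $j\in Y$ we have $w_{ij}=\omega_Z$ if $i\in F_X$ and $j\in F_Y$, and $w_{ij}=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
By~\cite{PC}, $P_{G,w}$ is a product of linear forms. We use only this property, which passes to the pieces of a split by~\eqref{eq:split}; the pieces are taken with non-negative $a$ and $b$. The case $n=2$ is trivial, and we proceed by induction.

For $n\geq3$ there are two vertices $u,v$ such that $w_{uk}=a_ub_k$ and $w_{vk}=a_vb_k$ for all other $k$. This is clear for $n=3$. For $n\geq4$, Theorem~\ref{th:factor} provides a split $A\sqcup B$; choose it with $|A|$ minimal. If $|A|\geq3$, then $G_A$ has a split too, and its side without the marker is a smaller side of a split of $G$. So $A=\{u,v\}$ as required.

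Apply the induction hypothesis to the graph in which $u,v$ are replaced by a marker with the weights $b_k$. Rescale $u$ and $v$ so that $a_u,a_v\in\{0,1\}$. Give the marker leaf the children $u,v$ and the number $\omega=w_{uv}$. In each set $F_U$, replace the marker by those of $u,v$ for which $a=1$.
\end{proof}

From now on $0<\sigma\leq1$, and $\Re x_i\geq\sigma|x_i|>0$ for all $i$. The next lemma is a version of the estimate of Coifman, Jones and Semmes~\cite{CJS} for Haar functions adapted to a complex measure. We need a bound for arbitrary trees with the right power of $\sigma$, so we give a proof.

\begin{lemma}[Adapted Haar functions]\label{lm:haar}
Consider a rooted binary tree with leaf set $I$. Put
\[
s_U=\sum_{i\in U}x_i,\qquad\mu_U(\varphi)=\frac1{s_U}\sum_{i\in U}x_i\varphi_i,\qquad\beta_Z=\mu_X-\mu_Y,\qquad\kappa_Z=\frac{s_Xs_Y}{s_Z}.
\]
Then for all $\varphi,\psi\in\mathbb{C}^I$
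\begin{align}
\sum_i x_i\big(\varphi_i-\mu_I(\varphi)\big)\big(\psi_i-\mu_I(\psi)\big)&=\sum_Z\kappa_Z\beta_Z(\varphi)\beta_Z(\psi),\label{eq:cov}\\
\sum_i|x_i|\,|\varphi_i-\mu_I(\varphi)|^2&\leq18\sigma^{-2}\sum_Z|\kappa_Z|\,|\beta_Z(\varphi)|^2.\label{eq:haar}
\end{align}
\end{lemma}

\begin{proof}
Identity~\eqref{eq:cov} follows by summing over the inner nodes the identity
\[
s_X\mu_X(\varphi)\mu_X(\psi)+s_Y\mu_Y(\varphi)\mu_Y(\psi)-s_Z\mu_Z(\varphi)\mu_Z(\psi)=\kappa_Z\beta_Z(\varphi)\beta_Z(\psi).
\]
Put $S(\psi)=\sum_Z|\kappa_Z||\beta_Z(\psi)|^2$. It suffices to prove that
\begin{equation}\label{eq:square}
S(\psi)\leq18\sigma^{-2}\sum_i|x_i||\psi_i|^2\qquad\text{for all }\psi.
\end{equation}
Indeed, let $D$ be the left side of~\eqref{eq:haar}, and take $\psi_i=\overline{(\varphi_i-\mu_I(\varphi))}\,|x_i|/x_i$. The left side of~\eqref{eq:cov} is then $D$, so $D^2\leq S(\varphi)S(\psi)\leq18\sigma^{-2}S(\varphi)D$.

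To prove~\eqref{eq:square}, put $\rho_U=\Re s_U$, $z_U=s_U/\rho_U$ and $h_U=z_U\mu_U(\psi)$. Both $z_U$ and $h_U$ are the averages of their values at the leaves of $U$ with the positive weights $\rho_i$. Hence
\[
h_Xz_Y-h_Yz_X=(h_X-h_Y)z_Z-h_Z(z_X-z_Y).
\]
Also $\Re z_U=1$, so $|z_Z|\leq\max(|z_X|,|z_Y|)\leq|z_Xz_Y|$ and $|z_X-z_Y|=|z_Xz_Y|\sin\vartheta$, where $\vartheta$ is the angle between $s_X$ and $s_Y$. Therefore
\begin{equation}\label{eq:term}
|\kappa_Z||\beta_Z(\psi)|^2=\frac{\rho_X\rho_Y}{\rho_Z}\cdot\frac{|h_Xz_Y-h_Yz_X|^2}{|z_Xz_Yz_Z|}\leq2\,\frac{\rho_X\rho_Y}{\rho_Z}|h_X-h_Y|^2+2|h_Z|^2|\kappa_Z|\sin^2\vartheta.
\end{equation}
Put $H=\sum_i\rho_i|h_i|^2\leq\sigma^{-1}\sum_i|x_i||\psi_i|^2$. By~\eqref{eq:cov} for the weights $\rho_i$, the first terms on the right of~\eqref{eq:term} sum to at most $2H$.

For the second terms consider
\[
\delta_Z=|s_X|+|s_Y|-|s_Z|=\frac{2|s_Xs_Y|(1-\cos\vartheta)}{|s_X|+|s_Y|+|s_Z|}.
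\]
Since $|s_Z|\geq(|s_X|+|s_Y|)\cos(\vartheta/2)$, we have
\[
|\kappa_Z|\sin^2\vartheta=\delta_Z\cos^2(\vartheta/2)\,\frac{|s_X|+|s_Y|+|s_Z|}{|s_Z|}\leq2\delta_Z.
\]
The numbers $\delta_Z$ telescope: $\sum_{Z\subset U}\delta_Z\leq\sum_{i\in U}|x_i|\leq\rho_U/\sigma$ for every node $U$. Put $h_i^*=\max_{U\ni i}|h_U|$. Applying the last bound to the maximal nodes $U$ with $|h_U|^2>y$, we get
\[
\sum_{Z\colon|h_Z|^2>y}\delta_Z\leq\sigma^{-1}\sum_{i\colon(h_i^*)^2>y}\rho_i.
\]
Integration over $y>0$ and Doob's maximal inequality give $\sum_Z\delta_Z|h_Z|^2\leq\sigma^{-1}\sum_i\rho_i(h_i^*)^2\leq4\sigma^{-1}H$. Altogether $S(\psi)\leq(2+16\sigma^{-1})H$, and~\eqref{eq:square} follows.
\end{proof}

We return to the tree of Lemma~\ref{lm:tree}. Now $s_U$ and $\mu_U$ denote the sum and the average over $F_U$, and again $\beta_Z=\mu_X-\mu_Y$. Put $\kappa_Z=s_Xs_Y/s_Z$ if $F_Z=F_X\cup F_Y$, and $\kappa_Z=0$ otherwise. Let $\mathcal{T}_U$ be the set of inner nodes $Z\subset U$ with $F_Z\subset F_U$. Those of them with $\kappa_Z\neq0$ subdivide $F_U$ successively into single vertices. So Lemma~\ref{lm:haar} applies to $I=F_U$, with the sums on the right taken over $Z\in\mathcal{T}_U$. For a non-root node $U$ denote its parent by $U^+$ and its sibling by $U'$. Put
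\[
o_Z=\sum_{U\colon Z\in\mathcal{T}_U}\omega_{U^+}s_{U'},\qquad d_Z=\omega_Zs_Xs_Y+\kappa_Zo_Z,
\]
where $U$ runs over non-root nodes.

\begin{lemma}[Diagonalization]\label{lm:diag}
For the conductances $c_{ij}=w_{ij}x_ix_j$ we have
\begin{align}
\mathcal{E}(\varphi,\psi)&=\sum_Zd_Z\beta_Z(\varphi)\beta_Z(\psi),\label{eq:diag}\\
\|\varphi\|^2:=\sum_{ij\in E}|c_{ij}||\varphi_i-\varphi_j|^2&\leq54\sigma^{-3}\sum_Z|d_Z||\beta_Z(\varphi)|^2.\label{eq:energy}
\end{align}
The $n-1$ functionals $\beta_Z$ are coordinates on the space of functions modulo constants.
\end{lemma}

\begin{proof}
Group the edges by the lowest node $Z$ containing both ends. For $i\in F_X$ and $j\in F_Y$ write
\begin{equation}\label{eq:three}
\varphi_i-\varphi_j=\beta_Z(\varphi)+\big(\varphi_i-\mu_X(\varphi)\big)-\big(\varphi_j-\mu_Y(\varphi)\big).
\end{equation}
In $\mathcal{E}(\varphi,\psi)$ the mixed products cancel, so the group of $Z$ contributes
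\[
\omega_Z\big(s_Xs_Y\beta_Z(\varphi)\beta_Z(\psi)+s_YC_X+s_XC_Y\big),
\]
where $C_U$ is the left side of~\eqref{eq:cov} for $I=F_U$. Now~\eqref{eq:cov} gives~\eqref{eq:diag}.

Put $r_U=\sum_{i\in F_U}|x_i|\leq|s_U|/\sigma$, and define $\tilde o_Z$ as $o_Z$ with $r$ in place of $s$. By~\eqref{eq:three}, the group of $Z$ contributes to $\|\varphi\|^2$ at most $3\omega_Z(r_Xr_Y|\beta_Z(\varphi)|^2+r_YD_X+r_XD_Y)$, where $D_U$ is the left side of~\eqref{eq:haar} for $I=F_U$. Hence
\[
\|\varphi\|^2\leq54\sigma^{-2}\sum_Z\big(\omega_Z|s_Xs_Y|+|\kappa_Z|\tilde o_Z\big)|\beta_Z(\varphi)|^2.
\]
If $\kappa_Z\neq0$, then $d_Z=\kappa_Z(\omega_Zs_Z+o_Z)$ and $\Re(\omega_Zs_Z+o_Z)\geq\sigma(\omega_Z|s_Z|+\tilde o_Z)$. So $|d_Z|\geq\sigma(\omega_Z|s_Xs_Y|+|\kappa_Z|\tilde o_Z)$, which is also true if $\kappa_Z=0$. This proves~\eqref{eq:energy}. By~\eqref{eq:energy}, only constants are annihilated by all $\beta_Z$, which gives the last claim.
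\end{proof}

\begin{lemma}\label{lm:perturb}
Theorem~\ref{th:robust}(a) holds.
\end{lemma}

\begin{proof}
Suppose that $P_{G,w'}(x)=0$ for some $x\in\Gamma_{\pi-2\gamma}^n$, and take $\sigma=\sin\gamma$. Let $\mathcal{E}'$ be the form with the conductances $w'_{ij}x_ix_j$, and let $\varphi$ be a non-constant harmonic function for it. By~\eqref{eq:energy}, $N:=\sum_Z|d_Z||\beta_Z(\varphi)|^2>0$. Choose $\psi$ with $|\beta_Z(\psi)|=|\beta_Z(\varphi)|$ and $d_Z\beta_Z(\varphi)\beta_Z(\psi)\geq0$ for all $Z$. Then
\[
N=\mathcal{E}(\varphi,\psi)=\mathcal{E}(\varphi,\psi)-\mathcal{E}'(\varphi,\psi)\leq\frac{\sigma^3}{55}\|\varphi\|\|\psi\|\leq\frac{54}{55}N,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lm:example}
Theorem~\ref{th:robust}(b) holds.
\end{lemma}

\begin{proof}
Take the Ferrers graph with vertices $u_0,\dots,u_m,v_1,\dots,v_m$ and edges $u_kv_j$ for $k\leq j$. It is distance-hereditary: deleting the twin $u_1$ of $u_0$ and then the pendant vertex $v_1$ reduces $m$ by one. Let $x_j$, $y_j$ be the variables of $u_j$, $v_j$, and put $s_j=x_0+\dots+x_j$, $o_j=y_j+\dots+y_m$. It is convenient to take the variables in the upper half-plane; by homogeneity this changes nothing.

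A decomposition tree is obtained by adjoining the vertices in the order $u_0,u_1,v_1,\dots,u_m,v_m$, where the set $F$ of each inner node consists of its vertices $u_k$. The node adjoining $u_j$ has $\omega=0$ and $d=s_{j-1}x_jo_j/s_j$; denote its functional by $\beta_j$. The node adjoining $v_j$ has $\omega=1$ and $d=s_jy_j$. Moreover,
\[
\varphi(u_0)-\varphi(v_m)=\sum_{j=1}^m\frac{x_j}{s_j}\beta_j(\varphi)+\beta_V(\varphi).
\]
Change the weight of the edge $u_0v_m$ from $1$ to $1+\eta$. This adds a form of rank one to~\eqref{eq:diag}, and multiplies its determinant by $1+\eta x_0y_mR$, where
\[
R=\sum_{j=1}^m\Big(\frac1{s_{j-1}}-\frac1{s_j}\Big)\frac1{o_j}+\frac1{s_mo_m}.
\]
So the enumerator vanishes for $\eta=-1/(x_0y_mR)$. It remains to make $x_0y_mR$ real and of order $m^3$.

For $\lambda\in[-1,1]$ put $S(t)=i(2+t)$ and $T(t)=\lambda+i(3-t)$. Define the variables by
\[
s_0=o_m=m+i,\qquad s_j=(-1)^j+S(j/m)\quad(1\leq j\leq m),\qquad o_j=(-1)^j+T(j/m)\quad(1\leq j<m).
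\]
The variables $x_0,x_1,y_{m-1},y_m$ have imaginary part at least $1$ and modulus at most $3m$. All the others equal $\pm2+i/m$. Hence all arguments lie strictly between $\frac1{3m}$ and $\pi-\frac1{3m}$.

All terms of $R$ are bounded. For $1<j<m$ the $j$-th term is
\[
\frac{2(-1)^j}{(S^2-1)(T+(-1)^j)}+O(1/m),
\]
where $S,T$ are evaluated at $j/m$. Pairing consecutive terms, we obtain, uniformly in $\lambda$,
\[
x_0y_mR=m^3J(\lambda)+O(m^2),\qquad J(\lambda)=\int_0^1\frac{2\,dt}{\big(1+(2+t)^2\big)\big(T(t)^2-1\big)}.
\]
The number $T(t)^2-1=\lambda^2-1-(3-t)^2+2i\lambda(3-t)$ has negative real part, and its imaginary part has the sign of $\lambda$. So $\Re J\leq-c<0$ on $[-1,1]$, and $\Im J(1)<0<\Im J(-1)$. By continuity, for large $m$ there is $\lambda$ for which $x_0y_mR$ is real and at most $-cm^3/2$. Then $0<\eta\leq2/(cm^3)$.
\end{proof}

\section{Discussion}

\subsection{Byproduct results}

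\paragraph{Weaker forms of stability.} Several standard relaxations of real stability give nothing new for $P_G$.

\begin{corollary}
The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is distance-hereditary;
\item[(ii)] $P_G$ is real stable;
\item[(iii)] $P_G$ has no zeros in $\Gamma_\theta^n$ for some $\theta>\pi/2$;
\item[(iv)] $P_G$ is Lorentzian in the sense of~\cite{BH};
\item[(v)] every edge of the Newton polytope of $P_G$ is parallel to some $e_i-e_j$.
\end{itemize}
\end{corollary}

\begin{proof}
The first three are equivalent by Theorem~\ref{th:sector}. A homogeneous real stable polynomial with non-negative coefficients is Lorentzian. The support of a Lorentzian polynomial is M-convex, and the convex hull of an M-convex set satisfies~(v); see~\cite{BH}. Finally, (v) implies~(i) by Lemma~\ref{lm:two}.
\end{proof}

\paragraph{Stable divisors.} The dichotomy holds for each irreducible factor separately.

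\begin{corollary}
For positive $w$, every real stable divisor of $P_{G,w}$ is a product of linear forms. For $w\equiv1$, every non-linear irreducible factor has aperture exactly $\pi/2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:factor}, a non-linear irreducible factor is, up to a constant, $P_H(\ell_1,\dots,\ell_k)$. Here $H$ is a prime positively weighted graph with $k\geq4$ vertices, and the $\ell_j$ are non-zero linear forms with non-negative coefficients in disjoint sets of variables. These forms map $\Gamma_\theta^n$ onto $\Gamma_\theta^k$, so the factor has the same aperture as $P_H$. Since $P_H$ is irreducible and non-linear, it is not stable by~\cite{PC}. If $w\equiv1$, then $H$ can be taken unweighted, and it is not distance-hereditary by Lemma~\ref{lm:four}. So Theorem~\ref{th:sector} applies.
\end{proof}

\subsection{Further questions}

\paragraph{Large perturbations.} The angle $\pi/2$ in Theorem~\ref{th:sector} cannot be increased, even for a fixed distance-hereditary graph. For the 4-cycle with $w_{12}=w_{34}=q>1$ and $w_{23}=w_{41}=1$ we have
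\[
P_{C_4,w}(\zeta,1,1,\zeta)=q\big(2\zeta+q(1+\zeta^2)\big).
\]
So the aperture is at most $\arccos(-1/q)$, which tends to $\pi/2$ as $q\to\infty$. Theorem~\ref{th:robust} gives a lower bound independent of the graph when the weights are close to $1$. For other weights we have only the compactness argument of Lemma~\ref{lm:gap}, and we do not know the answer to the following question.

\begin{problem}
Is it true that for every $q>1$ there is $\varepsilon>0$ such that $\theta(P_{G,w})\geq\pi/2+\varepsilon$ for all distance-hereditary graphs $G$ and all weights in $[1,q]$?
\end{problem}

\end{document}
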